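\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{R}^{2\times2}_{sym}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Nonlinear higher order Alt-Caffarelli problems]{The adhesive Willmore energy and nonlinear Alt-Caffarelli problems of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove optimal regularity for the planar Alt-Caffarelli problem of fourth order when the bending energy is an arbitrary uniformly convex function of the Hessian, of quadratic growth. Every Lipschitz local minimizer is of class $C^2$. Its free boundary is smooth, its gradient does not vanish there, and it is of class $C^{2,1}$ nearby. The result covers the adhesive Willmore energy of two-dimensional graphs, for which we also show that minimizers exist for small data and can fail to exist otherwise. The main tool is a nonlinear version of Frehse's estimate: the Hessian of a solution with measure data is comparable, as a matrix, to the logarithmic potential of the measure.
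\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain and let $u_0\in C^\infty(\overline\Omega)$ be positive on $\overline\Omega$. The model problem of this article is to minimize the \emph{adhesive Willmore energy}
\begin{equation}\label{eq:W}
\mathcal W(u):=\int_\Omega H[u]^2\dd S+|\{u>0\}|
\end{equation}
in $\mathcal A(u_0):=\{u\in W^{2,2}(\Omega)\cap W^{1,\infty}(\Omega): u=u_0\text{ on }\partial\Omega\}$. With $\langle p\rangle:=\sqrt{1+|p|^2}$, the mean curvature of the graph is $H[u]=\Div(\nabla u/\langle\nabla u\rangle)$ and its area element is $\mathrm dS=\langle\nabla u\rangle\dd x$. One may think of an elastic sheet whose edge is held above a soft solid and which gains energy by sinking into it. Our regularity theory applies to the much larger class of energies
\begin{equation}\label{eq:E}
\mathcal E(u):=\int_\Omega F(x,u,\nabla u,D^2u)\dd x+\int_{\{u>0\}}Q(x,u,\nabla u)\dd x,
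\end{equation}
where $F$ is uniformly convex in the Hessian and $Q>0$.

These are fourth order relatives of the problem of Alt and Caffarelli \cite{AC81}, whose minimizers are nonnegative and only Lipschitz across the free boundary. The functional $\int(\Delta u)^2+|\{u>0\}|$, studied by Dipierro, Karakhanyan and Valdinoci \cite{DKV}, behaves differently. M\"uller \cite{Mu22,Mu24} proved that its planar minimizers with positive Navier data cross the zero level with nonzero slope and lie in $C^{2,1}$. In \cite{Mu25}, the starting point of the present work, he extended this to the bending energy $\int[\Div(A(x)\nabla u)]^2$, and he singled out \eqref{eq:W} as the more accurate energy behind these linear models. For \eqref{eq:W} itself we know only of one-dimensional results, namely those of Miura \cite{Miura} under an obstacle constraint and M\"uller's recent analysis of symmetric graphs \cite{Mu26}. The two-sided penalty $|\{u\ne0\}|$ leads to another theory, in which the second derivatives jump; see \cite{GM,LN,DHN}.

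The proofs in \cite{Mu22,Mu25} rest on two features of the linear model. First, the operator is the square of a second order operator, so that Navier data give $\Div(A\nabla u)$ a sign. This is lost for clamped plates and for general anisotropic materials. The second feature is \emph{Frehse's observation} \cite{Fr73}. The fundamental solution $\frac1{8\pi}|x|^2\log|x|$ of $\Delta^2$ has Hessian $\frac1{4\pi}\log|x|\,I+O(1)$. Hence, if $\mu$ is a finite nonnegative measure and $\Delta^2u=-\mu$, then locally
\begin{equation}\label{eq:Frehse}
D^2u=\tfrac1{4\pi}P_\mu\, I+O(1),\qquad\text{where}\quad P_\mu(x):=\int\log^+\frac1{|x-y|}\dd\mu(y).
\end{equation}
This fact also underlies the regularity theory for the biharmonic obstacle problem \cite{Fr73,CF79}. Its anisotropic version in \cite{Mu25} is derived from an expansion of Green's function, which needs a linear operator with smooth coefficients.

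We show that neither feature is needed. A version of \eqref{eq:Frehse} follows from convexity of the energy alone, and it suffices to rule out singular points on the free boundary.

\subsection{Main results}
We write $\zeta=(x,z,p)\in\Omega\times\R\times\R^2$ and $\zeta_u=(x,u,\nabla u)$. The functions $F=F(\zeta,M)$, $M\in\Sym$, and $Q=Q(\zeta)>0$ are smooth. We assume that on each compact set of points $\zeta$ there are $0<\lambda\le\Lambda$ with
\begin{equation}\label{eq:F}
\lambda|N|^2\le F_{MM}(\zeta,M)[N,N]\le\Lambda|N|^2,\qquad |F_{M\zeta}(\zeta,M)|\le\Lambda(1+|M|)
\end{equation}
for all $M,N\in\Sym$. The first theorem concerns the equation
\begin{equation}\label{eq:PDE}
\int_\Omega F_M(\zeta_u,D^2u):D^2\varphi+b\cdot\nabla\varphi+b_0\varphi\dd x=-\int_\Omega\varphi\dd\mu\qquad\text{for all }\varphi\in C_0^\infty(\Omega),
\end{equation}
where $b,b_0$ are measurable and $|b|+|b_0|\le C(1+|D^2u|^2)$ on compact subsets of $\Omega$.

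\begin{theorem}[Nonlinear Frehse estimate]\label{thm:1}
Let $u\in C^1(\Omega)\cap W^{2,2}_{loc}(\Omega)$ solve \eqref{eq:PDE} with a finite nonnegative Radon measure $\mu$. For each $\Omega'\subset\subset\Omega$ there are $c,C>0$ such that, in the sense of quadratic forms,
\[
(cP_\mu-C)\,I\le D^2u\le(CP_\mu+C)\,I\qquad\text{almost everywhere in }\Omega'.
\]
In particular, $u$ is locally semiconvex.
\end{theorem}

Two-sided potential bounds for solutions of scalar second order equations are classical \cite{LSW,KM}; their proofs use the maximum principle. Here we differentiate \eqref{eq:PDE} once, which gives a linear equation with merely measurable coefficients. We then prove that the mixed second derivative of its Green's function is \emph{positive} near the diagonal and comparable to $\log\frac1{|x-y|}$ (Lemma \ref{lem:Green}). Upper bounds for Green's functions of rough systems and higher order operators are known \cite{DM,DK,Ba}. The lower bound is the point of the lemma. As a by-product, all $C^1\cap W^{2,2}$ solutions of the planar obstacle problem for $\int F$ are of class $C^2$ (Proposition \ref{prop:contact}), which for the bilaplacian is a theorem of Caffarelli and Friedman \cite{CF79}.

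We call $u\in W^{2,2}_{loc}(\Omega)\cap W^{1,\infty}_{loc}(\Omega)$ a \emph{local minimizer} of $\mathcal E$ if no compactly supported perturbation of class $W^{2,2}\cap W^{1,\infty}$ lowers the energy. No boundary condition is imposed. The \emph{free boundary} and the \emph{contact set} are
\[
\Gamma:=\Omega\cap\partial\{u>0\},\qquad Z:=\{u=0\}\setminus\Gamma .
\]

\begin{theorem}[Nonlinear higher order Alt-Caffarelli problem]\label{thm:2}
Let $u$ be a local minimizer of $\mathcal E$. Then $u\in C^2(\Omega)$, and the following statements hold.
\begin{itemize}
\item[(i)] $\nabla u\neq0$ on $\Gamma$. The set $\Gamma$ is a smooth one-dimensional submanifold, and it is real analytic if $F$ and $Q$ are.
\item[(ii)] $Z$ is relatively closed and $u\in C^{2,1}_{loc}(\Omega\setminus Z)$. Moreover, $u$ is smooth in $\{u\ne0\}$ and up to $\Gamma$ from either side.
\item[(iii)] Let $\nu=\nabla u/|\nabla u|$, and let $\jump{\cdot}$ be the value on the positive side minus the value on the negative side. Then
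\begin{equation}\label{eq:jump}
F_{MM}[\nu\otimes\nu,\nu\otimes\nu]\,\jump{\partial_\nu^3u}=\frac{Q_p\cdot\nabla u-Q}{|\nabla u|}\qquad\text{on }\Gamma .
\end{equation}
\end{itemize}
\end{theorem}

For $Q=1$, formula \eqref{eq:jump} shows that $u$ is not of class $C^3$ near any point of $\Gamma$, so the regularity is optimal. The contact set can be nonempty, as the local minimizer $u=-x_1^2$ of $\int|D^2u|^2+|\{u>0\}|$ shows.

The theorem covers every anisotropic plate energy $\mathbb C(x)M:M$ with $\mathbb C$ smooth and positive definite, and nonquadratic laws such as $|M|^2+\sqrt{1+|M|^2}$. Null Lagrangians may be added to $F$. Thus it applies to the energy of \cite{Mu25}: adding $-2\det A\det M-\mathrm{cof}(D^2\det A)p\cdot p$ turns its leading part into $\tr(AMAM)$. In the same way, the Gauss curvature brings the Willmore and Helfrich energies into the class \eqref{eq:F}. For the model problem we obtain a global result.

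\begin{theorem}[Adhesive Willmore energy]\label{thm:3}\
\begin{itemize}
\item[(i)] Every minimizer $u$ of $\mathcal W$ in $\mathcal A(u_0)$ lies in $C^{2,1}(\overline\Omega)\cap C^\infty(\overline\Omega\setminus\{u=0\})$ and satisfies $H[u]\ge0$ in $\Omega$ and $H[u]=0$ on $\partial\Omega$. On $\{u=0\}$ one has $\nabla u\ne0$, and this set consists of finitely many disjoint closed analytic curves.
\item[(ii)] There is $\varepsilon=\varepsilon(\Omega)>0$ such that a minimizer exists whenever $\|u_0\|_{C^2}\le\varepsilon$. In this case the free boundary of every minimizer is nonempty.
\item[(iii)] If $\Omega=B_R(0)$, $u_0\equiv R$ and $R$ is large, then no minimizer exists.
\end{itemize}
\end{theorem}

Part (i) needs no smallness, and in (ii) the competitors may have arbitrarily large slope. We do not determine the threshold between (ii) and (iii); for symmetric curves see \cite{Mu26}.

The central assertion is that $\nabla u\ne0$ on $\Gamma$. From \cite{Mu22,Mu25} we take the bound $|\{0<u\le t\}|=O(t)$ and the division of the singular zeros into good and bad points. Their blow-up analysis relies on the sign of $\Div(A\nabla u)$. We replace it by estimating the area of $\{0<u\le t\}$ along circles and rays. A related use of the finiteness of $\int_\Gamma|\nabla u|^{-1}$ occurs in the composite membrane problem \cite{CKT}. We also use Widman's hole filling \cite{Wi}, the hodograph method of Kinderlehrer, Nirenberg and Spruck \cite{KNS}, and Simon's biharmonic comparison \cite{Si}.

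Section \ref{sec:prelim} contains the linear theory and Section \ref{sec:Frehse} the proof of Theorem \ref{thm:1}. In Section \ref{sec:var} we derive \eqref{eq:PDE} for local minimizers. Section \ref{sec:nodal} treats the singular zeros, and Section \ref{sec:measure} completes the proof of Theorem \ref{thm:2}. Theorem \ref{thm:3} is proved in Section \ref{sec:Willmore}.

\section{Preliminaries about elliptic operators}\label{sec:prelim}

We write $A_r(x):=B_{2r}(x)\setminus B_r(x)$, omit centers when they are clear, and denote the mean of $f$ over $U$ by $(f)_U$. Given $w\in W^{2,2}(B_{2r})$, let $\ell$ be the affine function for which $w-\ell$ and $\nabla(w-\ell)$ have mean zero on $A_r$. Let $\eta_r\in C_0^\infty(B_{2r})$ equal $1$ on $B_r$, with $|D^k\eta_r|\le C_kr^{-k}$, and put $\Pi_rw:=\eta_r(w-\ell)$. Then $D^2\Pi_rw=D^2w$ on $B_r$. By Poincar\'e's inequality and the mean value theorem,
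\begin{equation}\label{eq:Pi}
\|D^2\Pi_rw\|_{L^2(A_r)}\le C\|D^2w\|_{L^2(A_r)},\qquad \|\nabla\Pi_rw\|_{\infty}+r^{-1}\|\Pi_rw\|_\infty\le C\osc_{B_{2r}}\nabla w .
\end{equation}
We recall the \emph{hole filling} argument. If $m\ge0$ is nondecreasing and
\begin{equation}\label{eq:hole}
m(r)\le C_1\big(m(2r)-m(r)\big)+C_2r\qquad\text{for }r\le r_0/2,
\end{equation}
then iteration gives $m(r)\le C(r/r_0)^{2\gamma}(m(r_0)+C_2r_0)$ with $\gamma=\gamma(C_1)\in(0,\frac12)$. If this holds for $m(r)=\int_{B_r(x)}|D^2w|^2$, uniformly in $x$, then $\nabla w\in C^{0,\gamma}$ by Morrey's theorem.

In this section $\A$ is a measurable field of self-adjoint linear maps of $\Sym$ with
\begin{equation}\label{eq:A}
\lambda|N|^2\le\A N:N\le\Lambda|N|^2 .
\end{equation}
All constants depend only on $\lambda$ and $\Lambda$.

\subsection{Interior estimates}

\begin{lemma}\label{lem:int}
Let $w\in W^{2,2}(B_r)$ and $f\in L^4(B_r;\Sym)$ satisfy
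\begin{equation}\label{eq:lin}
\int_{B_r}(\A D^2w+f):D^2\varphi\dd x=0\qquad\text{for all }\varphi\in W^{2,2}_0(B_r).
\end{equation}
Then for some $\gamma>0$ and all $p\in\R^2$,
\[
\sup_{B_{r/2}}|\nabla w-p|+r^\gamma[\nabla w]_{C^{0,\gamma}(B_{r/2})}\le C\Big(\fint_{B_r}|\nabla w-p|^2\Big)^{1/2}+Cr^{1/2}\|f\|_{L^4}.
\]
\end{lemma}

\begin{proof}
We may assume $r=1$, $p=0$ and $(w)_{B_1}=0$. Testing with $\eta^4w$ for a cutoff function $\eta$ bounds $\|D^2w\|_{L^2(B_{3/4})}$ by the right hand side. For $x\in B_{5/8}$ and $\rho\le\frac1{16}$ we test with $\Pi_\rho w$, centered at $x$, and obtain
\[
\int_{B_\rho(x)}|D^2w|^2\le C\int_{A_\rho(x)}|D^2w|^2+C\rho\|f\|_{L^4}^2 .
\]
Hole filling gives the claim.
\end{proof}

\subsection{Green's function in 2D}
Let $B=B_1(0)$ and $\mathfrak a(v,w):=\int_B\A D^2v:D^2w$. Fix a unit vector $e$ and $0<h\le\frac1{16}$, and put
\[
d_y(\varphi):=\frac{\varphi(y+he)-\varphi(y)}h .
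\]
For $y\in B_{1/2}$ this is a bounded functional on $W_0^{2,2}(B)$ that depends continuously on $y$. For $f\in L^2(B;\Sym)$ we may therefore define $g_y,w_f\in W^{2,2}_0(B)$ by
\[
\mathfrak a(g_y,\varphi)=d_y(\varphi),\qquad \mathfrak a(w_f,\varphi)=\int_Bf:D^2\varphi\qquad\text{for all }\varphi\in W_0^{2,2}(B).
\]
Thus $d_x(g_y)$ is a difference quotient of Green's function in both variables. We have $\|w_f\|_{W^{2,2}}\le C\|f\|_{L^2}$, and Lemma \ref{lem:int} gives
\begin{equation}\label{eq:wf}
\sup_{B_{3/4}}|\nabla w_f|\le C\|f\|_{L^4}.
\end{equation}

\begin{lemma}\label{lem:Green}
For all $y\in B_{1/2}$ one has $\|D^2g_y\|_{L^{4/3}(B)}\le C$ and
\[
c\log\frac1{|y|+h}-C\le d_0(g_y)\le C\log\frac1{|y|+h}+C .
\]
\end{lemma}

\begin{proof}
By symmetry of $\mathfrak a$ we have $\int f:D^2g_y=d_y(w_f)$, so the first claim follows from \eqref{eq:wf} by duality. Symmetry also gives $d_0(g_y)=d_y(g)$ with $g:=g_0$. Discs and rings below are centered at $0$ unless stated otherwise.

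\textbf{Step 1.} Every dyadic ring carries energy of order one. More precisely,
\begin{equation}\label{eq:rings}
c\le\|D^2g\|_{L^2(A_r)}\le C\quad\text{for }2h\le r\le\tfrac12,\qquad\|D^2g\|_{L^2(B_{2h})}\le C .
\end{equation}
For the lower bound take $\varphi(x)=\eta_r(x)\,x\cdot e$. Then $\mathfrak a(g,\varphi)=d_0(\varphi)=1$, while $D^2\varphi$ is supported in $\overline{A_r}$ and $\|D^2\varphi\|_{L^2}\le C$.

For the upper bounds let $\|f\|_{L^2}=1$. Suppose that $f$ vanishes either outside $A_r$, or outside $B_{2h}$; in the second case put $r:=h$. By duality it suffices to show $|d_0(w)|\le C$ for $w:=w_f$. Extend $w$ by zero and let $T(s):=\int_{\R^2\setminus B_s}|D^2w|^2$. For $2r\le s\le\frac12$ we test the equation for $w$ with $w-\Pi_sw$. This function is affine on $B_s$, so $f$ does not contribute, and \eqref{eq:Pi} yields
\[
T(2s)\le C\big(T(s)-T(2s)\big).
\]
For $s>\frac12$ the inequality is trivial. Hence $T(2^jr)\le C\theta^j$ for $j\ge1$, with some $\theta<1$. By Poincar\'e's inequality,
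\[
|(\nabla w)_{B_{2r}}-(\nabla w)_{A_{2r}}|\le C,\qquad|(\nabla w)_{A_s}-(\nabla w)_{A_{2s}}|\le CT(s)^{1/2}.
\]
Since $(\nabla w)_{A_s}=0$ for $s\ge1$, summation gives $|(\nabla w)_{B_{2r}}|\le C$. Finally, $|d_0(w)-(\partial_ew)_{B_{2r}}|\le C$. In the first case this follows from Lemma \ref{lem:int} in $B_r$, where $f=0$. In the second case it follows from the scaled embedding of $W^{2,2}(B_{2h})$ into $C^0$. This proves \eqref{eq:rings}.

\textbf{Step 2.} Let $r:=\max\{|y|,8h\}$. We claim that
\begin{equation}\label{eq:dy}
|d_y(g)-(\partial_eg)_{A_r}|\le C .
\end{equation}
If $|y|\le8h$, then \eqref{eq:rings} bounds $\|D^2g\|_{L^2(B_{16h})}$, and the same embedding applies. If $|y|>8h$, then $g$ solves \eqref{eq:lin} with $f=0$ in $B_{r/2}(y)\subset A_{r/2}\cup A_r$, and the segment from $y$ to $y+he$ lies in $B_{r/4}(y)$. Now \eqref{eq:dy} follows from Lemma \ref{lem:int} with $p=(\nabla g)_{A_r}$, Poincar\'e's inequality on $A_{r/2}\cup A_r$, and \eqref{eq:rings}.

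\textbf{Step 3.} The function $\varphi:=g-\Pi_rg$ equals $g$ outside $B_{2r}$, and on $B_r$ it is affine with gradient $(\nabla g)_{A_r}$. By \eqref{eq:Pi} and \eqref{eq:rings},
\[
(\partial_eg)_{A_r}=d_0(\varphi)=\mathfrak a(g,\varphi)=\int_{B\setminus B_{2r}}\A D^2g:D^2g+O(1).
\]
The set $B\setminus B_{2r}$ contains $\lfloor\log_2\frac1{2r}\rfloor$ of the rings $A_{2^{-j}}$, and one more suffices to cover it. By \eqref{eq:rings} the integral lies between $c\log\frac1r-C$ and $C\log\frac1r+C$. As $r$ is comparable to $|y|+h$, the claim follows from \eqref{eq:dy}.
\end{proof}

\section{A nonlinear version of Frehse's observation}\label{sec:Frehse}

In this section $u$ and $\mu$ are as in Theorem \ref{thm:1}. Constants may depend on them and on the data, and are uniform on compact subsets of $\Omega$. From \eqref{eq:F} we obtain, locally uniformly in $\zeta$,
\begin{equation}\label{eq:growth}
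F\ge c|M|^2-C,\quad F_M:M\ge c|M|^2-C,\quad|F_M|\le C(1+|M|),\quad|F|+|F_\zeta|\le C(1+|M|^2).
\end{equation}
By mollification, \eqref{eq:PDE} holds for all compactly supported $\varphi\in W^{2,2}\cap W^{1,\infty}$. We first improve the integrability of $D^2u$. Put
\[
E(x,r):=\Big(\fint_{B_r(x)}|D^2u-(D^2u)_{B_r(x)}|^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem:BMO}
One has $u\in W^{2,q}_{loc}(\Omega)$ for all $q<\infty$. If $\mu(\{x\})=0$, then $E(x,r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $m(r)=\int_{B_r(x)}|D^2u|^2$. Testing \eqref{eq:PDE} with $\Pi_ru$ and using \eqref{eq:Pi} and \eqref{eq:growth}, we find
\[
m(r)\le C\big(m(2r)-m(r)\big)+C\,m(2r)\osc_{B_{2r}}\nabla u+Cr .
\]
Since $\nabla u$ is continuous, the middle term can be absorbed for small $r$, and \eqref{eq:hole} holds. Hence $m(r)\le Cr^{2\alpha}$ and $u\in C^{1,\alpha}_{loc}$ for some $\alpha\in(0,\frac12)$. We apply Lemma \ref{lem:Adams} to the measure $|D^2u|^2\dd x$, restricted to a compact set. With H\"older's inequality it gives, for $\varphi\in W_0^{2,2}(B_r)$,
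\begin{equation}\label{eq:lower}
\int_{B_r}(1+|D^2u|^2)(|\nabla\varphi|+|\varphi|)\le Cr^\alpha\big(r+\|D^2u\|_{L^2(B_r)}\big)\|D^2\varphi\|_{L^2}.
\end{equation}
Moreover $\|\varphi\|_\infty\le Cr\|D^2\varphi\|_{L^2}$. Thus \eqref{eq:PDE} extends to all such $\varphi$.

\textbf{Step 2.} Let $v$ minimize $\int_{B_r}F(\zeta_u(x),D^2v)$ in $u+W_0^{2,2}(B_r)$, where $x$ is the center of $B_r$. Let $S(r):=(\fint_{B_r}|D^2u|^2)^{1/2}$. We test the equations for $u$ and $v$ with $u-v$ and subtract. By \eqref{eq:F}, \eqref{eq:lower} and the H\"older continuity of $\zeta_u$,
\[
\Big(\fint_{B_r}|D^2u-D^2v|^2\Big)^{1/2}\le Cr^\alpha(1+S(r))+C\mu(B_r).
\]
The difference quotients of $v$ solve \eqref{eq:lin} with $f=0$ and with coefficients that are averages of $F_{MM}$. By Lemma \ref{lem:int}, for $\theta\le\frac14$ and every $N\in\Sym$,
\[
\osc_{B_{\theta r}}D^2v\le C\theta^\gamma\Big(\fint_{B_r}|D^2v-N|^2\Big)^{1/2}.
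\]
Taking $N=(D^2u)_{B_r}$ and fixing $\theta$ small, we conclude that
\[
E(x,\theta r)\le\tfrac14E(x,r)+Cr^\alpha(1+S(r))+C\mu(B_r).
\]

\textbf{Step 3.} Let $r_j=\theta^jr_0$ and $E_j=E(x,r_j)$. The means of $D^2u$ over $B_{r_j}$ and $B_{r_{j+1}}$ differ by at most $E_j/\theta$. Hence $S(r_j)\le C(S(r_0)+E_0+\dots+E_j)$, and
\[
E_{j+1}\le\tfrac14E_j+Cr_j^\alpha\big(1+S(r_0)+(j+1)\max_{i\le j}E_i\big)+C\mu(B_{r_j}).
\]
For small $r_0$ we have $Cr_j^\alpha(j+1)\le\frac14$ for all $j$. By induction the $E_j$ are bounded, locally uniformly in $x$. So $D^2u\in BMO_{loc}$, and the John--Nirenberg inequality gives the first claim. The last inequality now also shows $\limsup_jE_j\le C\mu(\{x\})$, which gives the second.
\end{proof}

We prove Theorem \ref{thm:1} in a quantitative form that is valid at every point. For $R>0$, $h\ge0$ and $N\in\Sym$ define
\begin{gather*}
P_{R,h}(x):=\int\log^+\frac R{|x-y|+h}\dd\mu(y),\\
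\omega(x,R,N):=\Big(\fint_{B_{2R}(x)}|D^2u-N|^2\Big)^{1/2}+\mu(B_{2R}(x))+R^{1/2}.
\end{gather*}

\begin{prop}\label{prop:main}
For each compact $K\subset\Omega$ there are $c,C,R_0>0$ with the following property. For all $x\in K$, $R\le R_0$, $0<h\le R/16$, $|e|=1$ and $N\in\Sym$, with $\omega=\omega(x,R,N)$,
\begin{equation}\label{eq:second}
cP_{R,h}(x)-C\omega\le\frac{u(x+he)-2u(x)+u(x-he)}{h^2}-Ne\cdot e\le CP_{R,h}(x)+C\omega .
\end{equation}
\end{prop}

\begin{proof}
Let $x=0$. We write $\delta v:=(v-v(\cdot-he))/h$ and $w(y):=\delta u(y)-Ne\cdot y$. Then the middle expression in \eqref{eq:second} is $d_0(w)$, and $(\fint_{B_R}|\nabla w|^2)^{1/2}\le C\omega$. For $\varphi\in C_0^\infty(B_R)$ we test \eqref{eq:PDE} with the function $y\mapsto d_y(\varphi)$ and obtain
\[
\int\delta\big[F_M(\zeta_u,D^2u)\big]:D^2\varphi\dd y=\int d_y(\varphi)\dd\mu(y)+\int b\cdot d_y(\nabla\varphi)+b_0\,d_y(\varphi)\dd y .
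\]
By \eqref{eq:F} we have $\delta[F_M(\zeta_u,D^2u)]=\A D^2w+f_1$, where
\[
\A:=\int_0^1F_{MM}\big(\zeta_u,tD^2u+(1-t)D^2u(\cdot-he)\big)\dd t
\]
satisfies \eqref{eq:A} and $|f_1|\le C(1+|D^2u(\cdot-he)|)(1+|\delta\nabla u|)$. Lemma \ref{lem:BMO} bounds $f_1$, $b$ and $b_0$ in $L^4$. In particular, the terms containing $b$ and $b_0$ are at most $C\|D^2\varphi\|_{L^{4/3}}$. By the Hahn--Banach theorem there is thus $f$ with $\|f\|_{L^4(B_R)}\le C$ and
\begin{equation}\label{eq:diff}
\int_{B_R}(\A D^2w+f):D^2\varphi\dd y=\int d_y(\varphi)\dd\mu(y)\qquad\text{for all }\varphi\in W_0^{2,2}(B_R).
\end{equation}

We replace $w$, $f$ and $h$ by $R^{-1}w(R\,\cdot)$, $Rf(R\,\cdot)$ and $h/R$, and $\mu$ by its push-forward under $y\mapsto y/R$. This preserves $d_0(w)$ and the form of \eqref{eq:diff}. We are now in the unit disc $B$, with $\|\nabla w\|_{L^2(B)}+\|f\|_{L^4(B)}+\mu(B)\le C\omega$. Decompose
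\[
w=w_1-w_f+w_2,\qquad w_1:=\int_{B_{1/2}}g_y\dd\mu(y).
\]
By Lemma \ref{lem:Green}, Sobolev's inequality and \eqref{eq:wf},
\[
\|\nabla w_1\|_{L^2}\le C\|D^2w_1\|_{L^{4/3}}\le C\omega,\qquad\|\nabla w_f\|_{L^2}+|d_0(w_f)|\le C\omega .
\]
If $\varphi$ is supported in $B_{1/4}$, then $d_y(\varphi)=0$ for $|y|\ge\frac12$. Hence $w_2$ solves the homogeneous equation in $B_{1/4}$, and Lemma \ref{lem:int} gives $|d_0(w_2)|\le C\|\nabla w_2\|_{L^2(B)}\le C\omega$. Therefore
\[
d_0(w)=\int_{B_{1/2}}d_0(g_y)\dd\mu(y)+O(\omega),
\]
and Lemma \ref{lem:Green} yields \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
As $h\to0$, the second differences converge to $\partial^2_{ee}u$ in $L^2_{loc}$, and $P_{R,h}$ increases to $P_R:=P_{R,0}$. Using a countable dense set of directions we obtain
\begin{equation}\label{eq:ae}
\big(cP_R-C\omega(\cdot,R,N)\big)I\le D^2u-N\le\big(CP_R+C\omega(\cdot,R,N)\big)I\qquad\text{a.e. in }K .
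\end{equation}
Take $R=R_0$ and $N=0$, and note that $|P_R-P_\mu|\le\mu(\Omega)|\log R|$.
\end{proof}

\subsection{Consequences for obstacle problems}
The next result will handle the contact set. It also applies to any smooth obstacle, since subtracting the obstacle preserves \eqref{eq:F}. The passage from $\spt\mu$ to all of $\Omega$ is the classical continuity principle for potentials, used in the same way in \cite{CF79}.

\begin{prop}\label{prop:contact}
Suppose in addition that $u\le0$ and $\spt\mu\subset\{u=0\}$. Then $u\in C^2(\Omega)$.
\end{prop}

\begin{proof}
At points $x'\in\spt\mu$ the second differences of $u$ are nonpositive, so \eqref{eq:second} gives
\begin{equation}\label{eq:onspt}
cP_{2R}(x')\le C\omega(x',2R,N)-Ne\cdot e .
\end{equation}
If $x'$ is a point of $\spt\mu$ nearest to $x$, then $|x'-y|\le2|x-y|$ for all $y\in\spt\mu$, and hence $P_R(x)\le P_{2R}(x')$. It follows that $P_\mu$ is locally bounded. Thus $\mu$ has no atoms, and $u\in C^{1,1}_{loc}$ by Theorem \ref{thm:1}.

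Fix $x_0\in\Omega$ and let $N_R:=(D^2u)_{B_{8R}(x_0)}$. By Lemma \ref{lem:BMO}, both $\omega(\cdot,R,N_R)$ and $\omega(\cdot,2R,N_R)$ tend to zero uniformly on $B_{2R}(x_0)$ as $R\to0$. By \eqref{eq:ae} we have $D^2u\ge N_R-o(1)I$ a.e.\ in $B_R(x_0)$. Hence any two limit points $N',N''$ of the bounded family $N_R$ satisfy $N'\ge N''$, so $N_R$ converges to some $N$.

We claim that $\sup_{B_R(x_0)}P_R\to0$. This is clear if $x_0\notin\spt\mu$. Otherwise $u$ and $\nabla u$ vanish at $x_0$, and $R^{-2}u(x_0+Rz)\to\frac12Nz\cdot z$ uniformly for $|z|\le1$. If $N$ were negative definite, $x_0$ would be an isolated point of $\spt\mu$ and thus an atom. So $Ne\cdot e\ge0$ for some unit vector $e$. Using \eqref{eq:onspt} with this $e$ and with $N_R$ proves the claim.

Now \eqref{eq:ae} shows that $\|D^2u-N\|_{L^\infty(B_R(x_0))}\to0$. Since $x_0$ was arbitrary, $D^2u$ has a continuous representative.
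\end{proof}

\section{Variational methods}\label{sec:var}

In Sections \ref{sec:var}--\ref{sec:measure}, $u$ is a local minimizer of $\mathcal E$.

\begin{lemma}\label{lem:C1}
One has $u\in C^1(\Omega)$.
\end{lemma}

\begin{proof}
Compare $u$ with $v=u-\Pi_ru$. By \eqref{eq:Pi}, $\zeta_v$ stays in a compact set that does not depend on $r$. As $v$ is affine on $B_r$, minimality and \eqref{eq:growth} give $\int_{B_r}|D^2u|^2\le C\int_{A_r}|D^2u|^2+Cr^2$. Hole filling applies.
\end{proof}

\begin{lemma}\label{lem:mu}
There is a nonnegative Radon measure $\mu$ with $\spt\mu\subset\{u=0\}$ such that \eqref{eq:PDE} holds with
\[
b=F_p+\chi_{\{u>0\}}Q_p,\qquad b_0=F_z+\chi_{\{u>0\}}Q_z .
\]
If $u>0$ almost everywhere in an open set $U$, then $\mu(U)=0$. Moreover, locally uniformly in $x$ and for small $s$,
\begin{equation}\label{eq:strip}
\limsup_{t\downarrow0}\frac{|\{0<u\le t\}\cap B_s(x)|}t\le C\mu(B_{2s}(x)).
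\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal L(\varphi)$ denote the left hand side of \eqref{eq:PDE} with these $b$ and $b_0$. Minimality, \eqref{eq:growth} and dominated convergence give, for $\varphi\in C_0^\infty(\Omega)$ and $t\to0$,
\begin{equation}\label{eq:exp}
0\le t\mathcal L(\varphi)+o(t)+\int Q(\zeta_{u+t\varphi})\big(\chi_{\{u+t\varphi>0\}}-\chi_{\{u>0\}}\big)\dd x .
\end{equation}
For $\varphi\ge0$ and $t\uparrow0$ this yields
\[
-\mathcal L(\varphi)\ge c\limsup_{t\downarrow0}\frac{|\{0<u\le t\varphi\}|}t\ge0,
\]
where $c>0$ is a local lower bound for $Q$. Hence $-\mathcal L$ is a nonnegative Radon measure $\mu$, and the choice of a cutoff function $\varphi$ gives \eqref{eq:strip}. The last integral in \eqref{eq:exp} vanishes for small $t>0$ if $\varphi\ge0$ is supported in $\{u\ne0\}$, or in an open set where $u>0$ almost everywhere. In both cases $\int\varphi\dd\mu=-\mathcal L(\varphi)\le0$.
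\end{proof}

Theorem \ref{thm:2} is local, so we may shrink $\Omega$ and assume that $\mu$ is finite. Then Section \ref{sec:Frehse} applies to $u$.

\section{Analysis of the nodal set}\label{sec:nodal}

\begin{definition}
A point $x_0$ with $u(x_0)=0$ and $\nabla u(x_0)=0$ is \emph{good} if $P_\mu(x_0)<\infty$, and \emph{bad} otherwise.
\end{definition}

\subsection{Good points}

\begin{lemma}\label{lem:good}
If $x_0$ is a good point, then $u\le0$ in a neighborhood of $x_0$.
\end{lemma}

\begin{proof}
Let $x_0=0$. Since $P_\mu(0)<\infty$, we have $\mu(B_s)\to0$ as $s\to0$.

\textbf{Step 1.} Quadratic growth. By Theorem \ref{thm:1} there is $C_0$ such that $\hat u:=u+\frac12C_0|x|^2$ is convex near $0$. Hence $\hat u\ge0$ there. The upper bound in \eqref{eq:second} gives $\hat u(x)+\hat u(-x)\le C|x|^2$. Thus $0\le\hat u\le C|x|^2$, and convexity implies
\begin{equation}\label{eq:grad}
|\nabla u(x)|\le C_1|x|\qquad\text{in some disc }B_{r_0}.
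\end{equation}

\textbf{Step 2.} There are arbitrarily small $s$ such that either $u>0$ on $\partial B_s$ or $u\le0$ on $\partial B_s$. To see this, let $J$ be the set of $s\in(0,r_0)$ for which neither holds. If $s\in J$ and $t$ is small, then $\partial B_s$ contains an arc in $\{0<u\le t\}$ along which $u$ rises from $0$ to $t$. By \eqref{eq:grad} its length is at least $t/(C_1s)$. Fatou's lemma and \eqref{eq:strip} give
\[
\int_J\frac{\mathrm ds}{C_1s}\le\liminf_{t\downarrow0}\frac{|\{0<u\le t\}\cap B_{r_0}|}t<\infty .
\]
So $J$ contains no interval $(0,r)$.

\textbf{Step 3.} The case $u>0$ on $\partial B_s$ does not occur for small $s$. Indeed, let $0<t<\min_{\partial B_s}u$. Every ray from the origin contains a segment $\rho_1<\rho<\rho_2$ in $\{0<u\le t\}\cap B_s$ along which $u$ rises from $0$ to $t$. By \eqref{eq:grad} we have $t\le C_1\int_{\rho_1}^{\rho_2}\rho\dd\rho$. In polar coordinates this gives
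\[
|\{0<u\le t\}\cap B_s|\ge2\pi t/C_1 .
\]
By \eqref{eq:strip}, $\mu(B_{2s})\ge c$ with $c>0$ independent of $s$. This fails for small $s$.

\textbf{Step 4.} If $s$ is small and $u\le0$ on $\partial B_s$, then $u\le0$ in $B_s$. Otherwise $u$ attains a positive maximum over $\overline{B_s}$ at an interior point $y$. Use polar coordinates centered at $y$. Since $\nabla u(y)=0$ and $\hat u$ is convex, $\partial_\rho u\ge-C_0\rho$. For $0<t<u(y)$, every ray from $y$ contains a segment in $\{0<u\le t\}\cap B_s$ along which $u$ falls from $t$ to $0$. On it $t\le C_0\int_{\rho_1}^{\rho_2}\rho\dd\rho$. As in Step 3 we get $\mu(B_{2s})\ge c$, which fails for small $s$.

Steps 2--4 together prove the lemma.
\end{proof}

\subsection{Bad points}

\begin{lemma}\label{lem:bad}
There are no bad points.
\end{lemma}

\begin{proof}
Suppose that $x_0$ is bad. As $P_\mu$ is lower semicontinuous and $P_\mu(x_0)=\infty$, Theorem \ref{thm:1} gives $D^2u\ge I$ almost everywhere in a disc $U$ around $x_0$. Hence $u\ge\frac12|x-x_0|^2$ in $U$. By Lemma \ref{lem:mu} we have $\mu(U)=0$, so $P_\mu(x_0)<\infty$. This is a contradiction.
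\end{proof}

By the two lemmas, a zero of $u$ with vanishing gradient lies in $Z$. Conversely, each point of $Z$ is a local maximum of $u$. Therefore
\begin{equation}\label{eq:nodal}
\Gamma=\{u=0,\ \nabla u\ne0\},\qquad Z=\{u=0,\ \nabla u=0\}.
\end{equation}

\section{A measure-valued equation}\label{sec:measure}

Fix a point of $\Gamma$. After a rigid motion it is the origin and $\partial_2u>0$ near it. All statements in the next three lemmas refer to a small neighborhood of this point.

\begin{lemma}\label{lem:density}
The measure $\mu$ is the restriction of $Q(\zeta_u)|\nabla u|^{-1}\mathcal H^1$ to $\Gamma$, and $u\in C^{1,1}$.
\end{lemma}

\begin{proof}
On each vertical line, the zero of $u+t\varphi$ differs from that of $u$ by $-t\varphi/\partial_2u+o(t)$, uniformly. So the last integral in \eqref{eq:exp} equals $t\int_\Gamma Q\varphi|\nabla u|^{-1}\dd\mathcal H^1+o(t)$. Using both signs of $t$ identifies $\mu$. Since $\Gamma$ is a $C^1$ curve, $P_\mu$ is bounded near the origin, and Theorem \ref{thm:1} gives $u\in C^{1,1}$.
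\end{proof}

\subsection{Optimal regularity}
We flatten $\Gamma$ by the map $x\mapsto y=(x_1,u(x))$ and write its inverse as $x=(y_1,\psi(y))$. Then $\psi\in C^{1,1}$. For $p_2>0$ put $\bar p:=(-p_1,1)/p_2$, and let $J$ be the matrix with rows $(1,0)$ and $\bar p$. Differentiating $x_2=\psi(x_1,u(x))$ gives $\nabla u=\bar p$ and $D^2u=-p_2^{-1}J^TD^2\psi\,J$, where $p=\nabla\psi$. The energy therefore becomes
\[
\int G(y,\psi,\nabla\psi,D^2\psi)\dd y+\int_{\{y_2>0\}}\tilde Q(y,\psi,\nabla\psi)\dd y,
\]
with
\[
G(y,z,p,M)=p_2F\big((y_1,z),y_2,\bar p,-p_2^{-1}J^TMJ\big),\qquad\tilde Q(y,z,p)=p_2Q\big((y_1,z),y_2,\bar p\big).
\]
The integrand $G$ is smooth and uniformly convex in $M$. For $\varphi\in C_0^\infty$ and small $|t|$, the function $\psi+t\varphi$ corresponds to a compactly supported $C^{1,1}$ perturbation of $u$. Hence
\begin{equation}\label{eq:hodo}
\int G_M:D^2\varphi+\beta\cdot\nabla\varphi+\beta_0\varphi\dd y=0,\qquad(\beta,\beta_0)=(G_p,G_z)+\chi_{\{y_2>0\}}(\tilde Q_p,\tilde Q_z).
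\end{equation}

\begin{lemma}\label{lem:smooth}
The function $\psi$ is of class $C^{2,1}$, and it is smooth up to $\{y_2=0\}$ from either side.
\end{lemma}

\begin{proof}
We take difference quotients in \eqref{eq:hodo}, as in the derivation of \eqref{eq:diff}. Now $D^2\psi$, $\beta$ and $\beta_0$ are bounded. So, for each $q<\infty$, the difference quotients of $\psi$ solve \eqref{eq:lin} with $f$ bounded in $L^q$. Lemma \ref{lem:int} gives $\psi\in C^{2,\gamma}$. The coefficients $\A$ are then equicontinuous, and Lemma \ref{lem:Lq} gives $\psi\in W^{3,q}$ for all $q<\infty$.

Let $k\ge1$ and suppose that $\partial_1^j\psi\in W^{3,q}$ for all $j<k$ and all $q<\infty$. The factor $\chi_{\{y_2>0\}}$ does not depend on $y_1$. Differentiating \eqref{eq:hodo} $k$ times in $y_1$, we see that $w=\partial_1^k\psi\in W^{2,q}$ satisfies
\[
\int(G_{MM}D^2w+f_k):D^2\varphi+\partial_1^k\beta\cdot\nabla\varphi+\partial_1^k\beta_0\,\varphi\dd y=0 .
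\]
Here $f_k$ is a polynomial in $\partial_1^jD^2\psi$ with $j<k$ and in $\partial_1^j\nabla\psi$ with $j\le k$. Its coefficients are smooth functions of $(y,\psi,\nabla\psi,D^2\psi)$. Thus $G_{MM},f_k\in W^{1,q}$ and $\partial_1^k\beta,\partial_1^k\beta_0\in L^q$ for all $q<\infty$. One more difference quotient and Lemma \ref{lem:Lq} give $w\in W^{3,q}$. By induction this holds for all $k$.

Away from $\{y_2=0\}$ the same argument works in every direction, so $\psi$ is smooth there. On each side we can solve the equation for $\partial_2^4\psi$, whose coefficient $G_{M_{22}M_{22}}$ is positive. This expresses $\partial_2^4\psi$ through derivatives that contain $\partial_2$ at most three times. Differentiating this identity shows inductively that all derivatives of $\psi$ lie in $L^q$ on each side, for all $q<\infty$. So $\psi$ is smooth up to the line from both sides. As $\psi\in C^2$, it is of class $C^{2,1}$.
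\end{proof}

\begin{lemma}\label{lem:analytic}
If $F$ and $Q$ are analytic, then so is $y_1\mapsto\psi(y_1,0)$.
\end{lemma}

\begin{proof}
On $\{y_2=0\}$ we have $\jump{\partial_2^j\psi}=0$ for $j\le2$. The singular part of \eqref{eq:hodo} gives $G_{M_{22}M_{22}}\jump{\partial_2^3\psi}=\tilde Q_{p_2}$. Thus $\psi^\pm(y):=\psi(y_1,\pm y_2)$ solve, in a half-disc, two analytic elliptic equations of fourth order. They are coupled by four analytic boundary conditions of orders $0,1,2,3$.

We check the complementing condition at the origin. Put $\mathsf p(\xi):=G_{MM}[\xi\otimes\xi,\xi\otimes\xi]$. Consider an exponentially decaying solution of the linearized principal problem with tangential frequency $\xi_1\ne0$. Undoing the reflection, we obtain a decaying function $v\in C^3(\R)$ with $\mathsf p(\xi_1,-i\frac{\mathrm d}{\mathrm dt})v=0$ on $\R$. Since $\mathsf p(\xi_1,\cdot)$ has no real zero, $v=0$. By Morrey's theorem \cite[Theorem 6.8.2]{Mo}, smooth solutions of analytic elliptic systems with analytic complementing boundary conditions are analytic up to the boundary.
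\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By \eqref{eq:nodal}, $\nabla u\neq0$ on $\Gamma$ and $Z$ is relatively closed. Locally, $\Gamma$ is the graph of $\psi(\cdot,0)$, so Lemmas \ref{lem:smooth} and \ref{lem:analytic} give (i). They also give (ii) near $\Gamma$. In $\{u\ne0\}$ the potential $P_\mu$ is locally bounded, so $u\in C^{1,1}_{loc}$ there. The proof of Lemma \ref{lem:smooth}, applied directly to \eqref{eq:PDE}, then shows that $u$ is smooth in this set. Near $Z$ we have $u\le0$, and Proposition \ref{prop:contact} gives $u\in C^2$.

For (iii) we compare the parts of \eqref{eq:PDE} that are concentrated on $\Gamma$. Since $u\in C^2$, we have $\jump{D^3u}=\jump{\partial_\nu^3u}\,\nu\otimes\nu\otimes\nu$. So $\Div\Div F_M$ contributes the left hand side of \eqref{eq:jump}, and $-\Div b$ contributes $-Q_p\cdot\nu$. By Lemma \ref{lem:density} their sum is $-Q/|\nabla u|$.
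\end{proof}

\section{The adhesive Willmore energy}\label{sec:Willmore}

Let $a(p):=\langle p\rangle^{-1}(I-\langle p\rangle^{-2}p\otimes p)$, so that $H=a(\nabla u):D^2u$. The second fundamental form of the graph satisfies $|\mathrm{II}|^2\dd S=F_W(\nabla u,D^2u)\dd x$, where
\[
F_W(p,M):=\langle p\rangle\tr\big(a(p)Ma(p)M\big),\qquad\langle p\rangle^{-5}|M|^2\le F_W(p,M)\le|M|^2 .
\]
This integrand is analytic and satisfies \eqref{eq:F}. As in \cite{DGR}, the Gauss--Bonnet theorem gives
\begin{equation}\label{eq:GB}
\int_\Omega H^2\dd S=\int_\Omega F_W(\nabla u,D^2u)\dd x+4\pi\chi(\Omega)-2\int_{\partial\Omega}k(x,\partial_nu)\dd\mathcal H^1 .
\end{equation}
Here $\chi(\Omega)$ is the Euler characteristic, $n$ is the outer normal, and $k$ is the geodesic curvature of the boundary curve times its length element. That curve is fixed by $u_0$, so $k$ depends on $u$ only through the unit normal of the graph. Hence $k$ is bounded and Lipschitz in its second variable, with constants depending only on $\Omega$ and $\|u_0\|_{C^2}$. Formula \eqref{eq:GB} extends to $\mathcal A(u_0)$ by approximation in $W^{2,2}$. In particular, minimizers of $\mathcal W$ are local minimizers of \eqref{eq:E} with $F=F_W$ and $Q=1$.

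\subsection{Estimates for minimizers}
For $L\in(0,\infty]$ let $\mathcal A_L:=\{u\in\mathcal A(u_0):|\nabla u|\le L\}$. Fix finitely many smooth charts $\Phi$ on $\overline{B_2}$ such that the sets $\Phi(B_1)$ cover $\overline\Omega$. Each chart either maps into $\Omega$, or maps the upper half-disc onto $\Omega\cap\Phi(B_2)$ and the horizontal axis into $\partial\Omega$. In a chart put
\[
w:=(u-u_0)\circ\Phi,\qquad\Theta:=F_W(\nabla u,D^2u)\circ\Phi,\qquad Y(x,r):=r+\int_{B_r(x)}\Theta .
\]
In boundary charts we extend $w$ oddly and $\Theta$ evenly, so that $w\in W^{2,2}(B_2)$. A disc in $B_2$ is \emph{admissible} if the chart is an interior one, or if the disc misses the axis or is centered on it. For each $T$,
\begin{equation}\label{eq:chart}
|D^2w|^2\le C_T(1+\Theta)\qquad\text{where }|\nabla w|\le T .
\end{equation}

\begin{lemma}\label{lem:decay}
For $T\ge1$ there are $L_T<\infty$ and $\theta<1$, depending only on $T$, $\Omega$ and a bound for $\|u_0\|_{C^2}$, with the following property. Let $u$ minimize $\mathcal W$ in $\mathcal A_L$, where $L\ge L_T$. Let $B_r(x)$ be admissible with $Y(x,r)\le T$. Suppose that $|\nabla w|\le T$ on $\partial B_\rho(x)$ for a set of $\rho\in(\frac r2,r)$ of measure at least $\frac r4$. Then $Y(x,\frac r2)\le\theta\,Y(x,r)$.
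\end{lemma}

\begin{proof}
Let $\delta:=Y(x,r)-Y(x,\frac r2)$, so that $\frac r2\le\delta\le T$. By Fubini's theorem and \eqref{eq:chart}, one of the given radii satisfies $\nabla w\in W^{1,2}(\partial B_\rho)$ and $\rho\int_{\partial B_\rho}|D^2w|^2\le C\delta$. In $B_\rho$ we replace $w$ by the biharmonic function $\tilde w$ with the same Cauchy data. If the disc is centered on the axis, then $\tilde w$ is odd by uniqueness, so the boundary condition is preserved. By Lemma \ref{lem:bih} we have $\int_{B_\rho}|D^2\tilde w|^2\le C\delta$ and $|\nabla\tilde w|\le C$. The resulting competitor thus lies in $\mathcal A_L$ if $L_T$ is large enough. The replacement changes the area term of $\mathcal W$ and the boundary term of \eqref{eq:GB} by at most $Cr$. Minimality gives $Y(x,\frac r2)\le C\delta$, which is the claim.
\end{proof}

To iterate, fix $r_0\le\frac12$ and $x\in B_1$, and let $d$ be the distance of $x$ to the axis. In an interior chart, or if $d>r_0/2$, start from $B_{r_0/2}(x)$ and keep halving the radius. Otherwise start from the disc of radius $r_0$ centered at the projection of $x$ to the axis, and halve the radius. If $d>0$, stop when the radius lies in $[2d,4d)$, pass to $B_d(x)$, and continue halving. We call this nested sequence of admissible discs the \emph{chain} at $x$. Consecutive radii have ratio at least $\frac14$, and $Y$ does not increase at the single change of center.

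\subsection{Boundary regularity and the sign of the mean curvature}

\begin{proof}[Proof of Theorem \ref{thm:3} (i)]
Let $u$ be a minimizer. Lemma \ref{lem:decay} with $L=\infty$ and $T$ large applies along every chain. Hence $\int_{\Omega\cap B_r(x)}|D^2u|^2\le Cr^{2\alpha}$ for all $x\in\overline\Omega$ and some $\alpha\in(0,1)$, and $u\in C^{1,\alpha}(\overline\Omega)$. Since $u>0$ near $\partial\Omega$, the measure $\mu$ of Lemma \ref{lem:mu} has compact support. We write the first variation in the divergence form of \cite{DD}. With $a=a(\nabla u)$, $V:=\langle\nabla u\rangle H$ and $\beta:=H\nabla u/(2\langle\nabla u\rangle^2)$, it reads
\begin{equation}\label{eq:V}
2\int_\Omega V\,\mathcal J\varphi\dd x=-\int_\Omega\varphi\dd\mu,\qquad\mathcal J\varphi:=\Div(a\nabla\varphi)+\beta\cdot\nabla\varphi .
\end{equation}
This holds for all $\varphi\in W^{2,2}\cap W^{1,\infty}$ that vanish on $\partial\Omega$. Indeed, a partition of unity reduces it to Lemma \ref{lem:mu} and to variations supported where $u>0$. Below we use the Schauder and $L^q$ theory for second order equations \cite{GT}.

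\textbf{Step 1.} $u\in W^{2,q}(\Omega)$ for all $q<\infty$. For $f\in C_0^\infty(\Omega)$ solve $a:D^2\varphi=f$ with $\varphi=0$ on $\partial\Omega$. Then $\varphi\in C^2(\overline\Omega)$ and $\|\varphi\|_{W^{2,s}}\le C_s\|f\|_{L^s}$ for $1<s<\infty$. By \eqref{eq:V},
\[
\Big|\int_\Omega Vf\Big|\le C\|\varphi\|_\infty+C\int_\Omega|D^2u|^2|\nabla\varphi| .
\]
By Lemma \ref{lem:Adams}, applied to an extension of $\nabla\varphi$, this is at most $C\|f\|_{L^s}$ with $s=2/(1+\alpha)$. Hence $V\in L^q$ for some $q>2$, and the equation $a:D^2u=H$ gives $u\in W^{2,q}(\Omega)$. If $2<q<4$, we repeat the argument with H\"older's and Sobolev's inequalities. This replaces $q$ by $\tilde q$, where $\frac12-\frac1{\tilde q}=2(\frac12-\frac1q)$. After finitely many steps $q\ge4$, and then every $s>1$ is allowed.

\textbf{Step 2.} Smoothness near $\partial\Omega$. Let $\tilde V\in W_0^{1,3/2}(\Omega)$ be the weak solution of
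\[
\Div(a\nabla\tilde V)=\Div(V\beta)-\tfrac12\mu .
\]
By \eqref{eq:V} we have $\int(V-\tilde V)\Div(a\nabla\varphi)=0$ for all $\varphi\in W^{2,3}\cap W_0^{1,3}$. As $a\in W^{1,q}$ for all $q<\infty$, the operator $\Div(a\nabla\cdot)$ maps this space onto $L^3$. So $V=\tilde V$. Near $\partial\Omega$ we have $\mu=0$, and thus $V\in W^{1,q}$ there for all $q<\infty$. Applying Schauder estimates alternately to $a:D^2u=V/\langle\nabla u\rangle$ and to the equation for $V$, we find that $u$ is smooth near $\partial\Omega$. Moreover, $H=0$ on $\partial\Omega$.

\textbf{Step 3.} $H\ge0$ and $Z=\emptyset$. By Step 2 and Theorem \ref{thm:2}, $u\in C^2(\overline\Omega)$. So $\mathcal J$ has continuous coefficients in nondivergence form, and it has no term of order zero. For $0\le f\in C_0^\infty(\Omega)$ solve $\mathcal J\varphi=f$ in $W^{2,3}\cap W_0^{1,3}$. The maximum principle gives $\varphi\le0$, and \eqref{eq:V} gives $\int Vf\ge0$. Hence $a:D^2u=H\ge0$. By the strong maximum principle, $u$ vanishes in a neighborhood of each point of $Z$. Thus $Z$ is open and closed in $\Omega$. Since $u_0>0$, it is empty.

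It follows that $\{u=0\}=\Gamma$ is compact. The remaining assertions follow from Theorem \ref{thm:2} and Step 2.
\end{proof}

\subsection{Existence and nonexistence}

\begin{proof}[Proof of Theorem \ref{thm:3} (ii)]
Let $\|u_0\|_{C^2}\le\varepsilon\le1$ and $\max\{L_1,2\}\le L<\infty$, where $L_1$ is the constant of Lemma \ref{lem:decay} for $T=1$. By \eqref{eq:GB}, minimizing sequences in $\mathcal A_L$ are bounded in $W^{2,2}$. Along a subsequence the gradients converge boundedly almost everywhere, so $\langle\nabla u\rangle^{1/2}H$ converges weakly in $L^2$. With Fatou's lemma we obtain a minimizer $u$ in $\mathcal A_L$. We will bound $\nabla u$ independently of $L$. In what follows, $o(1)$ refers to $\varepsilon\to0$ and is uniform in $L$.

\textbf{Step 1.} The energy is small. Fix a smooth $\varphi$ with $\varphi>0$ in $\Omega$, $\varphi=0$ on $\partial\Omega$ and $|\nabla\varphi|\le1$. Comparison with $u_0-\sqrt\varepsilon\varphi$ gives
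\begin{equation}\label{eq:small}
\mathcal W(u)\le C\varepsilon+|\{\varphi<\sqrt\varepsilon\}|=o(1).
\end{equation}
Multiply $H$ by $u-u_0$, integrate by parts, and use $\|u-u_0\|_{L^2}\le C\|\nabla(u-u_0)\|_{L^1}$. For $X:=\int_\Omega|\nabla u|^2/\langle\nabla u\rangle$ this yields
\[
X\le o(1)(1+\|\nabla u\|_{L^1})\le o(1)(1+X).
\]
Hence $X=o(1)$, and $\tau_0:=\min\{|\nabla(u-u_0)|,1\}$ satisfies $\|\tau_0\|_{L^2}=o(1)$. By \eqref{eq:GB} we have $\int F_W\le C$, so $\|\nabla\tau_0\|_{L^2}\le C$. The trace inequality gives
\[
\int_{\partial\Omega}\tau_0^2\le C\|\tau_0\|_{L^2}\|\tau_0\|_{W^{1,2}}=o(1).
\]
Subtracting \eqref{eq:GB} for $u_0$ from \eqref{eq:GB} for $u$, we conclude that
\[
\int_\Omega F_W(\nabla u,D^2u)\le o(1)+C\int_{\partial\Omega}\tau_0=o(1).
\]

\textbf{Step 2.} The slope is bounded. In a chart let $\tau:=\min\{|\nabla w|,2\}$. By \eqref{eq:chart} we have $|\nabla\tau|^2\le C(1+\Theta)$. Suppose that an admissible disc satisfies
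\begin{equation}\label{eq:ind}
Y(x,r)\le\varepsilon_1\qquad\text{and}\qquad(\tau)_{B_r(x)}\le\varepsilon_1 .
\end{equation}
By Chebyshev's inequality, $\fint_{\partial B_\rho}\tau+\rho\int_{\partial B_\rho}|\nabla\tau|^2\le C\varepsilon_1$ for a set of $\rho\in(\frac r2,r)$ of measure at least $\frac r4$. Fix $\varepsilon_1<1$ so small that this forces $\tau\le1$, and hence $|\nabla w|\le1$, on these circles. Then Lemma \ref{lem:decay} applies with $T=1$.

Along a chain, $Y$ therefore decays geometrically as long as \eqref{eq:ind} holds. By Poincar\'e's inequality, the mean of $\tau$ changes by at most $CY^{1/2}$ in each step. So there is $\varepsilon_2>0$ such that \eqref{eq:ind} holds along the whole chain whenever $Y$ and the mean of $\tau$ are at most $\varepsilon_2$ on its first disc. By Step 1 this is the case for all chains if we first fix $r_0\le\varepsilon_2/2$ and then take $\varepsilon$ small. Thus $\tau\le\varepsilon_1$ at every Lebesgue point in $B_1$, and $|\nabla u|\le L_*$ with $L_*$ independent of $L$.

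It follows that $\min_{\mathcal A_L}\mathcal W$ is constant for large $L$. Since these classes exhaust $\mathcal A(u_0)$, a minimizer exists. By \eqref{eq:small} the minimum is less than $|\Omega|$, so no minimizer is positive everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3} (iii)]
Let $R\ge2$. After rescaling we minimize $\int H^2\dd S+R^2|\{u>0\}|$ on $B_1$ with boundary value $1$. Suppose that a minimizer $u$ exists. Constants below do not depend on $R$.

Consider the competitor that equals $1-R^2(1-|x|)$ for $|x|\ge1-R^{-2}$ and is continued inside by the tangent spherical cap. The conical part has bounded area and $|H|\le2$. The cap contributes at most $8\pi$, and the positivity set has area at most $2\pi R^{-2}$. With \eqref{eq:GB} we obtain
\[
\int H^2\dd S+\int|\mathrm{II}|^2\dd S+R^2|\{u>0\}|\le C .
\]
Multiplying $H$ by $\max\{\min\{u,1\},-1\}-1$ and integrating by parts, we also find $\int_{\{|u|<1\}}\mathrm dS\le C$.

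Fix $\xi\in C_0^\infty((-1,1))$ with $\xi(0)=1$, and deform the graph by $(x,z)\mapsto((1+t\xi(z))x,z)$. By part (i), for small $|t|$ the result is the graph of an admissible function $u_t$. The generating vector field has bounded first and second derivatives over $B_1$ and vanishes for $|z|\ge1$. So the derivative of the bending energy at $t=0$ is bounded in absolute value by
\[
C\int_{\{|u|<1\}}(1+|\mathrm{II}|^2)\dd S\le C .
\]
On the other hand, the derivative of $|\{u_t>0\}|$ is $-\int_\Gamma x\cdot\nu\dd\mathcal H^1=-2|\{u<0\}|$. Stationarity gives $R^2|\{u<0\}|\le C$. Since $|\{u=0\}|=0$, we arrive at $\pi R^2\le C$, which is false for large $R$.
\end{proof}

\appendix
\section{Technical facts}

\begin{lemma}[Adams' trace inequality \cite{Ad}]\label{lem:Adams}
Let $0<\alpha<1$ and $s=2/(1+\alpha)$. Let $\sigma$ be a measure on $\R^2$ with $\sigma(B_\rho(x))\le C_0\rho^{2\alpha}$ for all discs. Then $\|v\|_{L^2(\sigma)}\le C(\alpha,C_0)\|\nabla v\|_{L^s}$ for all $v\in C_0^\infty(\R^2)$.
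\end{lemma}

\begin{lemma}[{Interior $L^q$ estimate, see \cite[Chapter 6]{Mo}}]\label{lem:Lq}
Let $\A$ be continuous on $\overline{B_1}$ and satisfy \eqref{eq:A}. Let $w\in W^{2,2}(B_1)$ solve \eqref{eq:lin} with $f\in L^q$, where $2\le q<\infty$. Then
\[
\|w\|_{W^{2,q}(B_{1/2})}\le C\big(\|w\|_{W^{1,2}(B_1)}+\|f\|_{L^q(B_1)}\big),
\]
where $C$ depends on $q$, $\lambda$, $\Lambda$ and the modulus of continuity of $\A$.
\end{lemma}

\begin{lemma}[Biharmonic comparison, cf.\ \cite{Si}]\label{lem:bih}
Let $w\in W^{2,2}(B_\rho)$, and suppose that the trace of $\nabla w$ lies in $W^{1,2}(\partial B_\rho)$. Let $\delta$ be $\rho$ times the squared $L^2$ norm of the tangential derivative of this trace. Then the biharmonic function $\tilde w\in w+W^{2,2}_0(B_\rho)$ satisfies
\[
\int_{B_\rho}|D^2\tilde w|^2\le C\delta,\qquad\sup_{B_\rho}|\nabla\tilde w|\le\sup_{\partial B_\rho}|\nabla w|+C\delta^{1/2}.
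\]
\end{lemma}

\begin{proof}
Scale to $\rho=1$ and subtract the affine function $\ell$ for which $w-\ell$ and $\nabla(w-\ell)$ have mean zero on $\partial B_1$. The Cauchy data of $w-\ell$ have norm at most $C\delta^{1/2}$ in $H^2(\partial B_1)\times H^1(\partial B_1)$. Elliptic regularity \cite[Chapter 2]{LM} gives $\|\tilde w-\ell\|_{H^{5/2}(B_1)}\le C\delta^{1/2}$. Finally, $H^{5/2}(B_1)$ embeds into $C^1(\overline{B_1})$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad} D.~R. Adams, Traces of potentials arising from translation invariant operators, \emph{Ann. Scuola Norm. Sup. Pisa (3)} 25 (1971), 203--217.
\bibitem{AC81} H.~W. Alt and L.~A. Caffarelli, Existence and regularity for a minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981), 105--144.
\bibitem{Ba} A. Barton, Gradient estimates and the fundamental solution for higher-order elliptic systems with rough coefficients, \emph{Manuscripta Math.} 151 (2016), 375--418.
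\bibitem{CF79} L.~A. Caffarelli and A. Friedman, The obstacle problem for the biharmonic operator, \emph{Ann. Scuola Norm. Sup. Pisa (4)} 6 (1979), 151--184.
\bibitem{CKT} S. Chanillo, C.~E. Kenig and T. To, Regularity of the minimizers in the composite membrane problem in $\R^2$, \emph{J. Funct. Anal.} 255 (2008), 2299--2320.
\bibitem{DD} K. Deckelnick and G. Dziuk, Error analysis of a finite element method for the Willmore flow of graphs, \emph{Interfaces Free Bound.} 8 (2006), 21--46.
\bibitem{DGR} K. Deckelnick, H.-C. Grunau and M. R\"oger, Minimising a relaxed Willmore functional for graphs subject to boundary conditions, \emph{Interfaces Free Bound.} 19 (2017), 109--140.
\bibitem{DHN} G. De Philippis, J. Hirsch and M. Nahon, Optimal regularity for vectorial, higher order and non-minimizing Bernoulli problems, arXiv:2609.12180.
\bibitem{DKV} S. Dipierro, A. Karakhanyan and E. Valdinoci, A free boundary problem driven by the biharmonic operator, \emph{Pure Appl. Anal.} 2 (2020), 875--942.
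\bibitem{DM} G. Dolzmann and S. M\"uller, Estimates for Green's matrices of elliptic systems by $L^p$ theory, \emph{Manuscripta Math.} 88 (1995), 261--273.
\bibitem{DK} H. Dong and S. Kim, Green's matrices of second order elliptic systems with measurable coefficients in two dimensional domains, \emph{Trans. Amer. Math. Soc.} 361 (2009), 3303--3323.
\bibitem{Fr73} J. Frehse, On the regularity of the solution of the biharmonic variational inequality, \emph{Manuscripta Math.} 9 (1973), 91--103.
\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{GM} H.-C. Grunau and M. M\"uller, A biharmonic analogue of the Alt-Caffarelli problem, \emph{Math. Ann.} (2024), arXiv:2303.17438.
\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, \emph{Acta Math.} 172 (1994), 137--161.
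\bibitem{KNS} D. Kinderlehrer, L. Nirenberg and J. Spruck, Regularity in elliptic free boundary problems II. Equations of higher order, \emph{Ann. Scuola Norm. Sup. Pisa (4)} 6 (1979), 637--683.
\bibitem{LN} J. Lamboley and M. Nahon, Boundary regularity of a fourth order Alt-Caffarelli problem and applications to the minimization of the critical buckling load, arXiv:2512.18626.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.
\bibitem{LSW} W. Littman, G. Stampacchia and H.~F. Weinberger, Regular points for elliptic equations with discontinuous coefficients, \emph{Ann. Scuola Norm. Sup. Pisa (3)} 17 (1963), 43--77.
\bibitem{Miura} T. Miura, Singular perturbation by bending for an adhesive obstacle problem, \emph{Calc. Var. Partial Differential Equations} 55 (2016), Art.~19.
\bibitem{Mo} C.~B. Morrey, \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.
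\bibitem{Mu22} M. M\"uller, The biharmonic Alt-Caffarelli problem in 2D, \emph{Ann. Mat. Pura Appl.} 201 (2022), 1753--1799.
\bibitem{Mu24} M. M\"uller, Polyharmonic equations involving surface measures, \emph{Interfaces Free Bound.} 26 (2024).
\bibitem{Mu25} M. M\"uller, An anisotropic Alt-Caffarelli problem of higher order, arXiv preprint, May 2025.
\bibitem{Mu26} M. M\"uller, An Alt-Caffarelli problem for elastic graphs, arXiv:2610.34447.
\bibitem{Si} L. Simon, Existence of surfaces minimizing the Willmore functional, \emph{Comm. Anal. Geom.} 1 (1993), 281--326.
\bibitem{Wi} K.-O. Widman, H\"older continuity of solutions of elliptic systems, \emph{Manuscripta Math.} 5 (1971), 299--308.
\end{thebibliography}

\end{document}
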